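# The exact range of products of $H_1$ and BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonami, Jiao, Xie, Yang and Zhou proved that the product of an $H_1$ martingale and a BMO martingale is the sum of a process of bounded variation and a martingale $G(f,g)\in H_{\log}$. For every filtration, we replace $H_{\log}$ by an explicit space $X\subset H_{\log}$ and prove that $G$ maps onto $X$. We also determine the linear span of the products. For regular filtrations $H_{\log}$ is the exact target, but in general $X$ is strictly smaller. Finally, we prove that every element of $L^1(\mathbb R^n)+H^{\log}(\mathbb R^n)$ is a single product of an $H^1$ function and a BMO function.

## 1. Known results and new results

Scalars are real. Let $(\mathcal F_n)_{n\ge0}$ be a filtration with $\mathcal F_0$ trivial. Write $E_n$ and $P_n$ for conditional expectation and probability. For an adapted process $f$, put $d_0f=f_0$, $d_kf=f_k-f_{k-1}$, and
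$$f_n^*=\max_{k\le n}|f_k|,\qquad S_\tau(f)=\Big(\sum_{k\le\tau}|d_kf|^2\Big)^{1/2},\qquad f^*=f^*_\infty,\qquad S=S_\infty .$$
For martingales $f,g$ and adapted processes $V$, set
$$\|f\|_{H_1}=ES(f),\qquad \|g\|_{\rm BMO}^2=\sup_n\Big\|E_n\sum_{k\ge n}|d_kg|^2\Big\|_\infty,\qquad \|V\|_{BV}=E\sum_k|d_kV|.$$
Let $\Phi(t)=t/\log(e+t)$, with Orlicz space $L^{\log}$. The martingale spaces $H_{\log}$ and $H^M_{\log}$ are defined by $S(h)\in L^{\log}$ and $h^*\in L^{\log}$, respectively. A superscript $0$ means that the martingales start at $0$.

Write $(w\circ f)_n=\sum_{k=1}^nw_{k-1}d_kf$. The process $fg=(f_ng_n)_n$ satisfies
$$fg=L(f,g)+G(f,g),\qquad L(f,g)_n=\sum_{k=0}^nd_kf\,d_kg,\qquad G(f,g)=f\circ g+g\circ f .$$

### Previous results

The main theorem of [1] says that $L:H_1\times{\rm BMO}\to BV$ and $G:H_1\times{\rm BMO}\to H_{\log}$ are bounded. Bakas, Xu, Zhai and Zhang [2] obtained the same bounds independently, and the dyadic case is in [3]. By [1, Theorem 3.10], $G$ also maps into $H^M_{\log}$.

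Sharpness is proved in [1] for regular atomic filtrations, using [4], and only in a dual sense: a smaller target cannot enlarge the dual of $L^1+H_{\log}$. This does not identify the range, since $H_{\log}$ is in general not locally convex.

On $\mathbb R^n$, Bonami, Grellier and Ky [5] proved that products lie in $L^1+H^{\log}$. The question of surjectivity goes back to Bonami, Iwaniec, Jones and Zinsmeister [6]; see the introduction of [8]. The best converses I know are the following.

- For $n=1$, every element of $H^{\log}$ is a sum of two products, by the holomorphic factorization of Bonami and Ky [7].
- For $n\ge2$, every element is an infinite sum of products, by Bonami, Feuto, Grellier and Ky [8]. They call this a "weak" answer to the question.

The recent extension [9] also formulates optimality in the dual sense.

### The new space

For a stopping time $\tau$ with values in $\{0,1,\dots,\infty\}$, define
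$$R\tau=\inf\{n\ge0:\ P_n(\tau\le n+1)>0\ \text{ or }\ P_n(\tau<\infty)>1/2\}.$$
The **depth** of $\tau$ is
$$D(\tau)=\inf\{m\ge0:\ R^m\tau=0\text{ a.s.}\}.$$
Let $X$ be the set of martingales $h$ with $h_0=0$ and
$$\|h\|_X=\sum_{j\ge0}2^{-j}\inf\{ES_\tau(h):\ D(\tau)\ge2^j\}<\infty .$$

For $k\ge1$, let $A_k\in\mathcal F_{k-1}$ be the essential union of the sets $\{0<P_{k-1}(B)<1\}$, $B\in\mathcal F_k$. This is the set on which the filtration grows at step $k$. Let $BV_\natural$ consist of those $V\in BV$ with $d_kV=0$ off $A_k$ for all $k\ge1$. If the filtration grows everywhere at every step, as the dyadic filtration does, then $BV_\natural=BV$.

**Theorem A.** For every filtration, the following hold with absolute constants.

1. $X$ is a quasi-Banach space, and $H_1^0\subset X\subset H_{\log}\cap H_{\log}^M$ continuously.
2. $G$ maps $H_1\times{\rm BMO}$ **onto** $X$, and
$$\|h\|_X\approx\inf\{\|f\|_{H_1}\|g\|_{\rm BMO}:\ h=G(f,g)\}.$$
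3. The linear span of the products $fg$ is exactly $BV_\natural+X$. If $V\in BV_\natural$ and $h\in X$, then
$$V+h=\sum_{i=1}^4f^ig^i,\qquad \sum_{i=1}^4\|f^i\|_{H_1}\|g^i\|_{\rm BMO}\lesssim\|V\|_{BV}+\|h\|_X .$$
4. If $Y\supset H_1$ is a vector space of martingales and every product lies in $BV+Y$, then $X\subset Y$.

The next theorem says when the target in [1] is exact. Consider the condition
$$\text{there is }\Gamma\ge1\text{ such that }P(\tau<\infty)\ge e^{-\Gamma D(\tau)}\text{ for all stopping times }\tau. \tag{LD}$$
Recall that the filtration is *regular* if $\xi\le C_{\rm reg}E_n\xi$ for all $n$ and all $\mathcal F_{n+1}$-measurable $\xi\ge0$.

**Theorem B.**

1. Regularity implies (LD), and (LD) implies $X=H^0_{\log}$ with equivalent quasi-norms.
2. Suppose that almost every point lies in infinitely many $A_k$. Then $X=H^0_{\log}$ if and only if (LD) holds. If (LD) fails, then $BV+X\subsetneq BV+H_{\log}$.
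3. For a filtration generated by a sequence of independent nonconstant random variables, $X=H^0_{\log}$ if and only if the filtration is regular.

The Euclidean notation in the last theorem is recalled in Section 7.

**Theorem C.** For every $n\ge1$,
$$\{f\times g:\ f\in H^1(\mathbb R^n),\ g\in{\rm BMO}(\mathbb R^n)\}=L^1(\mathbb R^n)+H^{\log}(\mathbb R^n).$$
Moreover, $\|T\|_{L^1+H^{\log}}\approx_n\inf\{\|f\|_{H^1}\|g\|_{{\rm BMO}^+}:\ T=f\times g\}$.

## 2. Preliminaries

Besides Doob's inequalities, we use these standard facts [1, Lemmas 2.3, 2.6, 3.7 and 3.8]:

- Davis's inequality: $Ef^*\le c_0\|f\|_{H_1}$.
- If $f_0=0$, then $\|f\|_{H_1}\lesssim Es(f)$, where $s(f)^2=\sum_{k\ge1}E_{k-1}|d_kf|^2$.
- John–Nirenberg: $\|g^*\|_{\exp L}\lesssim\|g\|_{\rm BMO}$.
- Generalized Hölder: $\|\xi\eta\|_{L^{\log}}\lesssim\|\xi\|_1\|\eta\|_{\exp L}$.

Note also that $|d_kg|\le\|g\|_{\rm BMO}$, and that $\|f\|_{H_1}\le\|f\|_{BV}$ for a martingale $f$.

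The rest of this section is classical (see [10, 11]); we include the short proofs. Let $\theta_k\ge0$ be random variables, not necessarily adapted, with $E_n\sum_{k\ge n}\theta_k^2\le\delta$ for all $n\ge1$. If $W\ge0$ is adapted and nondecreasing, then writing $W_k$ as the sum of its increments gives
$$E\sum_{k\ge1}W_k\theta_k^2\le\delta\,EW_\infty. \tag{1}$$
Take $W_k=S_k(f)$. Since $\sum_k|d_kf|^2/S_k(f)\le2S(f)$, Cauchy–Schwarz gives
$$E\sum_{k\ge1}|d_kf|\,\theta_k\le\sqrt{2\delta}\,\|f\|_{H_1}. \tag{2}$$
In particular, $\|L(f,g)\|_{BV}\lesssim\|f\|_{H_1}\|g\|_{\rm BMO}$. Next, $S(f\circ g)^2\le f^*\sum_{k\ge1} f_k^*|d_kg|^2$. So Cauchy–Schwarz, (1) and Davis's inequality give
$$\|f\circ g\|_{H_1}\le c_0\|f\|_{H_1}\|g\|_{\rm BMO}. \tag{3}$$

**Lemma 1.** Let $(q_k)_{k\ge1}$ be adapted, with $E_n\sum_{k\ge n}|q_k|\le\delta$ for all $n\ge1$. Then $m_n=E_n\sum_kq_k$ satisfies $\|m\|_{\rm BMO}\le3\delta$.

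*Proof.* Put $q_0=0$, $m_{-1}=0$ and $Y_n=\sum_{k\ge n}|q_k|$. Then $|m_\infty-m_{n-1}|\le Y_n+\delta$, and $E_nY_n^2\le2E_n\sum_{k\ge n}|q_k|E_kY_k\le2\delta^2$. ∎

## 3. Depth and the growth of BMO martingales

Both $R$ and $D$ are monotone, and $R\tau\le(\tau-1)^+$. Since $\mathcal F_0$ is trivial, for $m\ge1$ the inequality $D(\tau)\ge m$ means $R^{m-1}\tau\ge1$. In particular, it implies $\tau\ge m$.

Call a sequence of stopping times $(\sigma_j)_{j\ge1}$ a *chain* if $\sigma_1\ge1$ and $\sigma_j\le R\sigma_{j+1}$ for all $j$. Then
$$D(\tau)\ge m\iff\tau\text{ is the }m\text{-th term of a chain}. \tag{4}$$
The implication from right to left follows from monotonicity. For the other, take $\sigma_j=R^{m-j}\tau$ for $j\le m$ and $\sigma_j=\infty$ for $j>m$.

The next two lemmas adapt the nested stopping time constructions of Garnett–Jones and Varopoulos [12] to martingales with jumps.

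**Lemma 2.** Let $\|u\|_{\rm BMO}\le\delta$, and let $\tau=\inf\{n:|u_n|>\lambda\}$. Suppose that $\sigma$ is a stopping time with $|u_n|\le\lambda-2\delta$ on $\{n<\sigma\}$ for every $n$. Then $\sigma\le R\tau$. Consequently,
$$\|g\|_{\rm BMO}\le1\quad\Longrightarrow\quad D\big(\inf\{n:|g_n|>2m\}\big)\ge m\qquad(m\ge1). \tag{5}$$

*Proof.* On the $\mathcal F_n$-set $\{n<\sigma\}$ we have $\tau>n+1$, because $|d_{n+1}u|\le\delta$. Hence $P_n(\tau\le n+1)=0$ there. On the same set, Doob's inequality gives
$$P_n(\tau<\infty)\le P_n\Big(\sup_{k>n}|u_k-u_n|>2\delta\Big)\le1/4.$$
Thus $R\tau\ge\sigma$. The stopping times in (5) therefore form a chain, and (4) applies. ∎

**Lemma 3.** For every chain there is a martingale $\gamma\ge0$ with $\|\gamma\|_{\rm BMO}\le15$ and $\gamma_n\ge j$ on $\{\sigma_j\le n\}$, for all $j,n$.

*Proof.* On $\{\sigma_j=k\}$ we have $k<\sigma_{j+1}\le R\sigma_{j+2}$, so $P_k(\sigma_{j+2}<\infty)\le1/2$. Summing over $k>n$ gives
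$$P_n(\sigma_{j+2}<\infty)\le\tfrac12P_n(\sigma_j<\infty)\quad\text{on }\{\sigma_j>n\}.$$
Let $N_n=\#\{j:\sigma_j\le n\}$. Then $N_0=0$, the increments of $N$ are $0$ or $1$, and the last display gives $E_n(N_\infty-N_n)\le4$. Put $\gamma_n=E_nN_\infty\ge N_n$ and apply Lemma 1 with $\delta=5$. ∎

The key step is to handle infinitely many stopping times with one BMO martingale.

**Lemma 4.** Suppose that $D(\tau_j)\ge2^j$ for all $j\ge0$. Then there is a martingale $g\ge1$ with $\|g\|_{\rm BMO}\le C_1:=2^{14}$ and $g_n\ge2^j$ on $\{\tau_j\le n\}$, for all $j,n$.

*Proof.* By (4) and Lemma 3, choose martingales $\gamma^j\ge0$ with $\|\gamma^j\|_{\rm BMO}\le15$ and $\gamma_n^j\ge2^j$ on $\{\tau_j\le n\}$. For $t>0$, put
$$u^t=\sum_{j\ge0}\min(2^j/t,\ t/2^j)^{1/2}\,\gamma^j,\qquad \rho_t=\inf\{n:\ u_n^t>t/2\}.$$
The coefficients have sum at most $7$, so $\|u^t\|_{\rm BMO}\le105$.

For $s\ge t$ we have $0\le u^s\le(s/t)^{1/2}u^t$. Thus, on $\{n<\rho_t\}$,
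$$u_n^s\le\frac{\sqrt{st}}2\le\frac s2-\frac{s-t}4.$$
By Lemma 2, $\rho_t\le R\rho_s$ whenever $s-t\ge840$.

Let $a=2^{10}$. Since $u_0^a\le105$, we have $\rho_a\ge1$, so $(\rho_{ia})_{i\ge1}$ is a chain. Let $\gamma$ be the martingale that Lemma 3 assigns to it.

For $j\ge10$ we have $u^{2^j}\ge\gamma^j$, so $\rho_{2^j}\le\tau_j$. Hence $\gamma_n\ge2^j/a$ on $\{\tau_j\le n\}$. Take $g=a(1+\gamma)$, which also handles $j<10$. ∎

## 4. Proof of Theorem A, parts 1, 2 and 4

**Proposition 5.**

(a) $\|g\circ f\|_X\le10\|f\|_{H_1}\|g\|_{\rm BMO}$.

(b) For every $h\in X$ there is a martingale $g\ge1$ with $\|g\|_{\rm BMO}\le C_1$ and $\|(1/g)\circ h\|_{H_1}\le4\|h\|_X$.

*Proof.* (a) Let $\|g\|_{\rm BMO}=1$. Partition the times $k\ge1$ into the random blocks
$$I_0=\{k:g^*_{k-1}\le2\},\qquad I_i=\{k:2^i<g^*_{k-1}\le2^{i+1}\}\quad(i\ge1).$$
Put $\Delta_i=(\sum_{k\in I_i}|d_kf|^2)^{1/2}$. By (5), the stopping time $\tau_j=\inf\{n:|g_n|>2^{j+1}\}$ has depth at least $2^j$. Also $S_{\tau_j}(g\circ f)\le\sum_{i\le j}2^{i+1}\Delta_i$. Therefore
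$$\|g\circ f\|_X\le4E\sum_i\Delta_i=4E\sum_{k\ge1}|d_kf|\,\theta_k,$$
where $\theta_k=|d_kf|/\Delta_i$ for $k\in I_i$, with $0/0=0$.

The sum $\sum_{k\ge n}\theta_k^2$ is at most the number of blocks meeting $[n,\infty)$. That number is at most
$$2+\tfrac12(g^*-g^*_{n-1})\le2+\tfrac12\sup_{k\ge n}|g_k-g_{n-1}|.$$
Doob's inequality gives $E_n\sum_{k\ge n}\theta_k^2\le3$. Now apply (2), noting that $4\sqrt6<10$.

(b) Since $D(\tau)\ge m$ implies $\tau\ge m$, we have $\|h\|_X>0$ unless $h=0$. So we can choose $\tau_j$ with $D(\tau_j)\ge2^j$ and $\sum_j2^{-j}ES_{\tau_j}(h)\le2\|h\|_X$. Take $g$ from Lemma 4.

Given $k\ge1$, let $j$ be the least index with $k\le\tau_j$. It exists because $\tau_j\ge2^j$. Then $g_{k-1}\ge2^{j-1}$, since either $j=0$ or $\tau_{j-1}\le k-1$. Consequently,
$$S\big((1/g)\circ h\big)\le\sum_j2^{1-j}S_{\tau_j}(h).$$
Take expectations. ∎

**$X$ is a quasi-Banach space.** Suppose that $h^i\in X\setminus\{0\}$ and $\sum_i\|h^i\|_X^{1/2}<\infty$. By Proposition 5(b) and rescaling, $h^i=g^i\circ\varphi^i$, where $g^i>0$, $\varphi^i_0=0$, and
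$$\|g^i\|_{\rm BMO}+\|\varphi^i\|_{H_1}\lesssim\|h^i\|_X^{1/2}.$$
Put $g=\sum_ig^i$ and $\varphi=\sum_i(g^i/g)\circ\varphi^i$. Then $\sum_ih^i=g\circ\varphi$ and $S(\varphi)\le\sum_iS(\varphi^i)$. By Proposition 5(a),
$$\Big\|\sum_ih^i\Big\|_X\lesssim\Big(\sum_i\|h^i\|_X^{1/2}\Big)^2.$$
This gives the quasi-triangle inequality and completeness.

**Part 2.** Clearly $\|h\|_X\le2\|h\|_{H_1}$ on $H_1^0$. Together with (3) and Proposition 5(a), this shows that $G$ is bounded into $X$.

Conversely, let $h\in X$. Take $g$ from Proposition 5(b) and put $\tilde g=g+2c_0C_1$. Define a linear operator on $H_1^0$ by
$$Kf=(1/\tilde g)\circ(f\circ\tilde g).$$
Since $f\circ\tilde g=f\circ g$, inequality (3) gives $\|K\|\le1/2$. So the equation
$$f+Kf=(1/\tilde g)\circ h$$
has a solution with $\|f\|_{H_1}\le8\|h\|_X$. Transforming both sides by $\tilde g$ gives $\tilde g\circ f+f\circ\tilde g=h$. Thus $G(f,\tilde g)=h$, and $\|\tilde g\|_{\rm BMO}\lesssim1$.

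**The embeddings in part 1.** If $h=g\circ\varphi$, then $S(h)\le g^*S(\varphi)$. Hence Proposition 5(b), John–Nirenberg and generalized Hölder give $X\subset H_{\log}$. The embedding into $H^M_{\log}$ follows from part 2 and [1, Theorem 3.10].

**Part 4.** By part 2, every $h\in X$ has the form $fg-L(f,g)$. So $h-y\in BV$ for some $y\in Y$. Since $h-y$ is a martingale, it lies in $H_1\subset Y$. ∎

## 5. Proof of Theorem A, part 3

The set $A_k$ is a countable union of sets $\{0<P_{k-1}(B)<1\}$ with $B\in\mathcal F_k$. Make these sets disjoint and paste the corresponding events $B$ together. This gives one event $B_k\in\mathcal F_k$ with $A_k=\{0<P_{k-1}(B_k)<1\}$. Put
$$r_k=\mathbf 1_{B_k}-P_{k-1}(B_k),\qquad v_k=E_{k-1}r_k^2.$$
Then
$$|r_k|\le1,\qquad E_{k-1}r_k=0,\qquad E_{k-1}|r_k|=2v_k,\qquad\{v_k>0\}=A_k. \tag{6}$$

Off $A_k$ we have $\mathbf 1_B=P_{k-1}(B)$ for every $B\in\mathcal F_k$, so all $k$-th martingale differences vanish there. Hence $L(f,g)\in BV_\natural$, and the span of the products lies in $BV_\natural+X$.

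The converse needs two lemmas. The first is a martingale variant of the tent space factorization of Cohn and Verbitsky [13].

**Lemma 6.** For $k\ge1$, let $a_k$ be $\mathcal F_{k-1}$-measurable and zero off $A_k$. Suppose that $E\sum_k|a_k|\le1$. Then there are martingales $\varphi,b$ starting at $0$ such that
$$\|\varphi\|_{H_1}\lesssim1,\qquad\|b\|_{\rm BMO}\le2,\qquad E_{k-1}(d_k\varphi\,d_kb)=a_k.$$

*Proof.* Let $\Lambda=1+\sum_k|a_k|$ and $W_n=\max_{i\le n}E_i(\Lambda^{1/2})$. Then $E\Lambda\le2$ and $EW_\infty^2\le8$. On $\{a_k\ne0\}$, put
$$\beta_k=\min\Big(1,\ \frac{(|a_k|/v_k)^{1/2}}{W_{k-1}}\Big),\qquad\alpha_k=\frac{a_k}{v_k\beta_k}.$$
Elsewhere put $\alpha_k=\beta_k=0$. Set $d_k\varphi=\alpha_kr_k$ and $d_kb=\beta_kr_k$. The required identity holds.

For $k>n$, Jensen's inequality gives $W_{k-1}^{-2}\le W_n^{-1}E_{k-1}(\Lambda^{-1/2})$. Hence
$$E_n\sum_{k>n}|d_kb|^2\le E_n\sum_{k>n}\frac{|a_k|}{W_{k-1}^2}\le\frac1{W_n}E_n\Big(\Lambda^{-1/2}\sum_{k>n}|a_k|\Big)\le1.$$
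Since $|d_nb|\le1$, we get $\|b\|_{\rm BMO}\le2$.

Split $\varphi=\varphi'+\varphi''$ according to whether $\beta_k=1$ or $\beta_k<1$. By (6), $\|\varphi'\|_{BV}\le2$. Also $s(\varphi'')^2\le W_\infty^2\Lambda$, so $Es(\varphi'')\le4$. ∎

The second lemma replaces a BMO martingale by two bounded ones. Its proof uses a contraction on a small BMO ball, a device familiar from Tevzadze's work on quadratic backward equations [14].

**Lemma 7.** Let $\|b\|_{\rm BMO}\le\varepsilon:=1/36$. Then there are martingales $x,y$ and adapted processes $p,q$, all bounded by $2$, with
$$d_kb=p_{k-1}d_kx+q_{k-1}d_ky\qquad(k\ge1).$$

*Proof.* For complex $|w|\le1/2$, let $Q(w)=\operatorname{Re}(\log(1+w)-w)$. Then $|Q(w)|\le|w|^2$ and $|\nabla Q(w)|\le2|w|$. For a martingale $m$ with $\|m\|_{\rm BMO}\le\varepsilon$, put
$$Q_k(m)=Q(d_km+i\,d_kb),\qquad\Psi(m)_n=-E_n\sum_{k\ge1}Q_k(m).$$
For two such martingales $m,m'$ and $n\ge1$, the bounds on $Q$ and conditional Cauchy–Schwarz give
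$$E_n\sum_{k\ge n}|Q_k(m)|\le2\varepsilon^2,\qquad E_n\sum_{k\ge n}|Q_k(m)-Q_k(m')|\le6\varepsilon\|m-m'\|_{\rm BMO}.$$
By Lemma 1, $\Psi$ maps the closed $\varepsilon$-ball of BMO into itself, with Lipschitz constant at most $18\varepsilon=1/2$. Let $m$ be its fixed point.

The process $z_n=\prod_{k=1}^n(1+d_km+i\,d_kb)$ is a complex martingale. The fixed point equation gives
$$\log|z_n|=m_n-m_0+\sum_{k=1}^nQ_k(m)=E\sum_{k\ge1}Q_k(m)-E_n\sum_{k>n}Q_k(m).$$
The right side has modulus at most $4\varepsilon^2$, so $1/2\le|z_n|\le2$. Finally, $d_kb=\operatorname{Im}(d_kz/z_{k-1})$. Take $x+iy=z$ and $q+ip=1/z$. ∎

**Every $V\in BV_\natural$ is a sum of three products.** Normalize $\|V\|_{BV}=1$ and apply Lemma 6 to $a_k=E_{k-1}d_kV$. Rescale $\varphi$ and $b$ by reciprocal constants so that $\|b\|_{\rm BMO}\le\varepsilon$. Then $V-L(\varphi,b)$ is a martingale whose $BV$ norm, and hence whose $H_1$ norm, is $\lesssim1$.

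Apply Lemma 7 to $b$, and put $f^1=p\circ\varphi$ and $f^2=q\circ\varphi$. Then $L(f^1,x)+L(f^2,y)=L(\varphi,b)$. Since $x$ and $y$ are bounded, (3) shows that $G(f^1,x)$ and $G(f^2,y)$ have $H_1$ norm $\lesssim1$. So does
$$f^3=V-L(\varphi,b)-G(f^1,x)-G(f^2,y).$$
We obtain $V=f^1x+f^2y+f^3\cdot1$.

Now let $V\in BV_\natural$ and $h\in X$. Write $h=G(f,g)$ by part 2. Then $V+h=fg+(V-L(f,g))$, and $V-L(f,g)\in BV_\natural$. This gives four products with the stated bound. ∎

## 6. Proof of Theorem B

**Regularity implies (LD).** For $B\in\mathcal F_{n+1}$, regularity gives $\mathbf 1_B\le C_{\rm reg}P_n(B)$. The $\mathcal F_n$-set $\{0<P_n(B)<1/C_{\rm reg}\}$ is therefore disjoint from $B$, and so is null.

Put $C=\max(2,C_{\rm reg})$. It follows that $\sup_nP_n(\tau<\infty)\ge1/C$ on $\{R\tau<\infty\}$. By Doob's inequality, $P(R\tau<\infty)\le CP(\tau<\infty)$. Iteration gives $P(\tau<\infty)\ge C^{-D(\tau)}$.

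**(LD) implies $X=H^0_{\log}$.** Let $h_0=0$, write $S=S(h)$, and suppose that $E\Phi(S)\le1$. Put
$$\lambda_j=\exp(4\Gamma2^j),\qquad\tau_j=\inf\{n:S_n(h)>\lambda_j\}.$$
Then $P(\tau_j<\infty)\le1/\Phi(\lambda_j)\le\lambda_j^{-1/2}$. By (LD), $D(\tau_j)\ge2^{j+1}$, so $D(R\tau_j)\ge2^j$. Since $R\tau_j<\tau_j$ on $\{\tau_j<\infty\}$, we have $S_{R\tau_j}(h)\le\min(S,\lambda_j)$. Thus
$$\|h\|_X\le E\sum_j2^{-j}\min(S,\lambda_j).$$
In this sum, the terms with $\lambda_j<S$ add up to at most twice the last of them. The other terms add up to twice the first of them. Each single term is at most $8\Gamma\Phi(S)$, because $2^{-j}\le8\Gamma/\log(e+\lambda_j)$. Hence $\|h\|_X\le32\Gamma$. This proves part 1.

**Part 2.** Assume that $H^0_{\log}\subset X$ as sets. We prove (LD) in three steps.

*Step 1: a norm bound.* Let $\mathcal P_i$ be the cone of $h\in H_{\log}^0$ with $d_kh=c_kr_k$, where $c_k\ge0$ is $\mathcal F_{k-1}$-measurable and $c_k=0$ for $k\le i$. We claim that for some $i$ and $C_2$,
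$$\|h\|_X\le C_2\|h\|_{H_{\log}}\qquad(h\in\mathcal P_i). \tag{7}$$
Suppose not. Since $\Phi(\eta t)\le\eta\log(e/\eta)\Phi(t)$ for $0<\eta\le1$, we can choose $h^i\in\mathcal P_i$ with $\|h^i\|_X\ge i$ and $E\Phi(S(h^i))\le2^{-i}$.

The sum $h=\sum_ih^i$ is finite at each time, so it is a martingale. It lies in $H^0_{\log}$ because $\Phi$ is subadditive. But $|d_kh|\ge|d_kh^i|$ for all $i,k$, so $\|h\|_X=\infty$. This contradiction proves (7).

*Step 2: test martingales.* Fix $\tau$ and let $F=\{\tau<\infty\}$. We may assume $0<P(F)<1$, so that $D(\tau)\ge1$. Put
$$\ell=\log(1+1/P(F))=\|\mathbf 1_F\|_{\exp L}^{-1}.$$
On $F$, let $\nu$ be the first $k>\max(\tau,i)$ at which $A_k$ occurs. Set $\nu=\infty$ off $F$. Then $\nu$ is finite on $F$, and $\nu-1\ge\tau$ is a stopping time.

Let $w\ge0$ belong to $L^2(\mathcal F_\tau)$, vanish off $F$, and satisfy $Ew=1$. Define $h\in\mathcal P_i$ by
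$$d_kh=w\,\mathbf 1_{\{\nu=k\}}\,r_k/v_k.$$
By (6), $ES(h)=2$. Also $S(h)$ vanishes off $F$. Generalized Hölder and (7) give $\|h\|_X\lesssim C_2/\ell$.

Proposition 5(b) now gives $g\ge1$ with $\|g\|_{\rm BMO}\le C_1$ and
$$2E(w/g_{\nu-1})=\|(1/g)\circ h\|_{H_1}\lesssim C_2/\ell.$$
By optional stopping and Jensen's inequality,
$$E(wg_\tau)=E(wg_{\nu-1})\ge c\ell, \tag{8}$$
where $c>0$ depends on neither $\tau$ nor $w$.

*Step 3: separation.* The set $\{g_\tau|_F:\|g\|_{\rm BMO}\le C_1\}$ is convex and weakly compact in $L^2(F,\mathcal F_\tau)$. Indeed, the BMO ball is closed, bounded and convex in $L^2$, and $g\mapsto g_\tau|_F$ is bounded and linear.

Suppose this set is disjoint from the closed convex set $\{\xi:\xi\ge c\ell\}$. Then some $w\in L^2(F,\mathcal F_\tau)$ satisfies
$$\sup_{\|g\|_{\rm BMO}\le C_1}E(wg_\tau)<\inf_{\xi\ge c\ell}E(w\xi).$$
This forces $w\ge0$ and $w\ne0$. Normalizing $Ew=1$ contradicts (8).

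Hence a single $g$ with $\|g\|_{\rm BMO}\le C_1$ satisfies $g_\tau\ge c\ell$ on $F$. By (5) and monotonicity, $D(\tau)\ge m$ whenever $2mC_1<c\ell$. So $2D(\tau)\ge D(\tau)+1\ge c\ell/(2C_1)$, which is (LD).

Finally, a martingale in $BV+X$ that starts at $0$ lies in $H_1^0+X=X$. So no element of $H^0_{\log}\setminus X$ lies in $BV+X$. This proves part 2.

**Part 3.** Let $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$, with the $\xi_k$ independent and nonconstant. Then $A_k=\Omega$ for all $k$. By parts 1 and 2, it suffices to show that (LD) implies regularity.

Given $B\in\sigma(\xi_k)$ with $P(B)>0$, let $\tau=k$ on $B$ and $\tau=\infty$ elsewhere. Then $R\tau\le k-1$ almost surely, so $R^2\tau=0$. By (LD), $P(B)\ge e^{-2\Gamma}$. Thus each $\xi_k$ takes finitely many values, each with probability at least $e^{-2\Gamma}$. The filtration is therefore regular. ∎

**Example.** The space $X$ can be strictly smaller than the intersection of the two targets in [1]. Let the $\xi_k$ be independent and uniform on $\{1,\dots,p_k\}$, where $p_k=16^{k^2}$. Put $h_0=0$ and
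$$d_kh=p_k(\mathbf 1_{\{\xi_k=1\}}-\mathbf 1_{\{\xi_k=2\}}).$$
Then $E\Phi(\sum_k|d_kh|)\le\sum_k2/\log p_k<\infty$, so $h\in H_{\log}\cap H^M_{\log}$.

If $D(\tau)\ge2$, then $P(\tau=\infty)\ge1/2$. Since $\sum_k2/p_k<1/4$, counting only the first jump of $h$ gives
$$ES_\tau(h)\ge2\sum_kP(\tau\ge k,\ d_1h=\dots=d_{k-1}h=0)=\infty.$$
Hence $h\notin X$.

## 7. Proof of Theorem C

In this section constants may depend on the dimension $n$. Let $Q=(0,1)^n$, and let $b_B$ denote the average of $b$ over $B$. Elements of BMO are functions, not classes modulo constants, with norm $\|b\|_{{\rm BMO}^+}=\|b\|_{\rm BMO}+\int_Q|b|$.

The product of $f\in H^1$ and $g\in{\rm BMO}$ is the distribution given by $\langle f\times g,\psi\rangle=\langle f,g\psi\rangle$ for test functions $\psi$; see [5, 6]. The space $H^{\log}$ is the Hardy space whose grand maximal functions lie in the Musielak–Orlicz space defined by
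$$\theta(x,t)=\frac t{\log(e+|x|)+\log(e+t)}.$$

We use $H^1$–BMO duality, John–Nirenberg, and three published results.

- [5, Theorem 1.1]: $\|f\times g\|_{L^1+H^{\log}}\lesssim\|f\|_{H^1}\|g\|_{{\rm BMO}^+}$.
- Ky [15, Theorem 3.1]: if $\|h\|_{H^{\log}}\le1$, then $h=\sum_{j\ge1}a_j$ in $\mathcal S'$. Here $a_j$ is bounded, has mean zero and is supported in a ball $B_j$, and $\lambda_j=\|a_j\|_\infty$ satisfies $\sum_j\int_{B_j}\theta(x,\lambda_j)\,dx\lesssim1$.
- Coifman–Rochberg [16]: if $v\not\equiv0$ and its Hardy–Littlewood maximal function $Mv$ is finite a.e., then $\|\log Mv\|_{\rm BMO}\lesssim1$.

By the first result, it remains to write $T=u+h$, where $\|u\|_1+\|h\|_{H^{\log}}\le1$, as one product with bounded norms. As in the holomorphic factorizations of [6, 7], the BMO factor comes from the logarithm of a maximal function.

We first work in the Banach space $Y=H^1\oplus\mathbb R\mathbf 1_Q$, which embeds continuously in $L^1$ and has dual ${\rm BMO}^+$. Bounded compactly supported functions are dense in $Y$. The pairing $\langle F,b\rangle$ equals $\int Fb$ when $F$ is such a function. By density, the same holds for every $F\in Y$ when $b$ is bounded. We define $F\times g$ for $F\in Y$ by the same formula as above.

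**Step 1: the BMO factor.** Put
$$\ell_j=\log\Big(e+\sup_{x\in B_j}|x|\Big),\qquad w_j=\ell_j+\log(e+\lambda_j),\qquad\mu_j=\lambda_j/w_j,$$
and
$$U=|u|+\sum_j\mu_j\mathbf 1_{B_j},\qquad g=\log(e+|x|)+\log(e+MU).$$
Since $\mu_j\le\theta(x,\lambda_j)$ on $B_j$, we have $\|U\|_1\lesssim1$.

We have $g\ge1$ and $\|g\|_{{\rm BMO}^+}\lesssim1$. Indeed, $\log(e+|x|)\in{\rm BMO}$, Coifman–Rochberg applies to $e+MU=M(e+U)$, and the weak $(1,1)$ inequality bounds $\int_Qg$.

We claim that
$$w_j\lesssim g_{B_j}. \tag{9}$$
On at least half of $B_j$ we have $|x|\ge\frac18\sup_{y\in B_j}|y|$, so $\ell_j\lesssim g_{B_j}$. Also $\log(e+\mu_j)\le g$ a.e. on $B_j$. Finally,
$$w_j\le\ell_j+\log(e+\mu_j)+\log w_j,$$
and $\log w_j\le w_j/2$. This proves (9).

**Step 2: two estimates.** Let $\|b\|_{{\rm BMO}^+}\le1$. The first estimate is
$$\int W\Big(1+\frac{|b|}g\Big)\lesssim\|W\|_1^{1/2}\qquad\text{whenever }0\le W\le U. \tag{10}$$
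Put $\rho=(e+|x|)^{n+1}$. The average of $b$ over $B(0,2^k)$ is $O(1+k)$ for $k\ge0$. Hence John–Nirenberg gives $\int e^{2c|b|}/\rho\lesssim1$ for some small $c=c(n)>0$.

Where $e^{c|b|}\le(e+U)\rho$, we have $|b|\lesssim g$. Elsewhere $W\le e^{c|b|}/\rho$, so
$$W|b|\le W^{1/2}\big(b^2e^{c|b|}/\rho\big)^{1/2}.$$
Cauchy–Schwarz and the bound $\|W\|_1\lesssim1$ now give (10).

The second estimate is
$$\Big|\int\frac{a_jb}g\Big|\lesssim\mu_j\int_{B_j}\Big(1+\frac{|b|}g\Big). \tag{11}$$
Write $B=B_j$ and $\omega=|g-g_B|$. Since $a_j$ has mean zero and $|1/g-1/g_B|=\omega/(g\,g_B)$,
$$\Big|\int\frac{a_jb}g\Big|\le\frac{\lambda_j}{g_B}\Big(\int_B(1+\omega)|b-b_B|+|b_B|\int_B\frac\omega g\Big).$$
The first integral is $\lesssim|B|$. For the second, use $g_B/g\le1+\omega$ and then Jensen's inequality:
$$\int_B\frac\omega g\le\frac1{g_B}\int_B\omega(1+\omega)\lesssim\frac{|B|}{g_B}\le\int_B\frac1g.$$
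Moreover,
$$|b_B|\int_B\frac1g\le\int_B\frac{|b|}g+\int_B|b-b_B|.$$
Together with (9), these bounds prove (11).

**Step 3: division by $g$.** For $J\ge0$, put
$$u_J=u\,\mathbf 1_{\{|u|\le J,\ |x|\le J\}},\qquad F_J=\frac1g\Big(u_J+\sum_{j\le J}a_j\Big).$$
Each $F_J$ is bounded and compactly supported, and $F_0=0$. For $J<J'$, duality, (11) and (10) give
$$\|F_{J'}-F_J\|_Y\lesssim\Big(\|u_{J'}-u_J\|_1+\sum_{J<j\le J'}\mu_j|B_j|\Big)^{1/2}.$$
Hence $F_J\to F$ in $Y$, with $\|F\|_Y\lesssim1$. Since $F_J\times g=u_J+\sum_{j\le J}a_j$, passing to the limit gives $F\times g=T$.

**Step 4: removing the mean.** By Chebyshev's inequality, there is a set $E\subset Q$ with $|E|\ge1/2$ on which $|F|+g\lesssim1$. Put $\mu=-|E|^{-1}\int_{E^c}F$, so that $|\mu|\lesssim1$. Split $E$ into two sets $E_\pm$ of equal measure, and define
$$f=\begin{cases}F&\text{off }E,\\ \mu\pm(|\mu|+1)&\text{on }E_\pm,\end{cases}\qquad\quad\tilde g=\begin{cases}g&\text{off }E,\\ Fg/f&\text{on }E.\end{cases}$$
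On $E$ we have $|f|\ge1$. So $f-F$ and $\tilde g-g$ are supported in $Q$ and bounded by a constant. Also $\int f=0$. Therefore $f\in H^1$, $\|f\|_{H^1}\lesssim1$ and $\|\tilde g\|_{{\rm BMO}^+}\lesssim1$.

By bilinearity,
$$f\times\tilde g=F\times g+(f-F)\times g+f\times(\tilde g-g).$$
The last two terms are ordinary integrable products, because $f-F$ is bounded with compact support and $\tilde g-g$ is bounded. Their sum is the function $f\tilde g-Fg$, which is zero. Thus $T=f\times\tilde g$. ∎
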